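\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\let\scr=\mathcal
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}
\def\A{\mathbb A}\def\P{\mathbb P}\def\V{\mathbb V}
\def\1{\mathbf 1}\def\B{\mathbf B}\def\s{\mathrm S}
\def\HH{\mathrm H}\def\N{\mathrm N}\def\D{\mathrm D}
\def\SH{\mathrm{SH}}
\def\SHg{\mathrm{SH}^{\mathrm{gl}}}
\def\SHd{\mathrm{SH}^{\mathrm{def}}}
\def\Stk{\mathrm{Stk}}\def\Sm{\mathrm{Sm}}\def\GL{\mathrm{GL}}
\def\PSh{\mathrm{PSh}}\def\PrL{\mathrm{Pr}^{\mathrm L}}
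\def\op{\mathrm{op}}\def\id{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\CMon}{CMon}
\DeclareMathOperator*{\colim}{colim}

\title[Six operations for nonrepresentable morphisms]{The six operations for nonrepresentable morphisms in equivariant motivic homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We embed genuine equivariant motivic homotopy theory fully faithfully in a formalism of six operations on algebraic stacks with affine stabilizers, in which every morphism has exceptional functors and every smooth morphism satisfies Poincar\'e duality. In characteristic zero we also obtain $f_!\simeq f_*$ for every proper morphism. All the properties proved by Hoyois for quasi-projective $G$-schemes then hold, integrally, with no representability hypothesis. We show that this is impossible over any other base, and that the categories of equivariant motivic spectra have to be enlarged.
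\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to remove the representability hypothesis from the six operations of genuine equivariant motivic homotopy theory. For a tame group $G$ and a $G$-quasi-projective scheme $X$, Hoyois constructed the $\infty$-category $\SH^G(X)=\SH([X/G])$ and extended to it the formalism of Ayoub \cite{Ayoub}; see \cite[Theorem 1.1]{Hoyois}. Khan and Ravi \cite{KR} went on to treat all qcqs stacks with separated diagonal and nice stabilizers, and Magen \cite{Magen} gave general criteria and a universal property. These theories do not provide $f_!$ and $f^!$ for the structure map of a stack with nontrivial stabilizers, nor for the map from such a stack to its coarse moduli space.

A second extension of $\SH$ to stacks, the lisse or Borel extension, does have exceptional functors for nonrepresentable morphisms, by work of Chowdhury and D'Angelo \cite{CD}. However, it does not contain the genuine theory. For instance, it sees only a completion of equivariant $K$-theory \cite{KR}. We construct a formalism that contains the genuine theory and applies to all morphisms. In characteristic zero it even treats $\B G\to *$, for $G$ finite, as both smooth and proper, without inverting the order of $G$.

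\subsection{The formalism of six operations}

Fix a qcqs scheme $B$. Let $\Stk_B$ be the $(2,1)$-category of quasi-separated algebraic stacks that are locally of finite presentation over $B$ and have affine stabilizers. Let $\scr T\subset\Stk_B$ be the full subcategory of \emph{tame quotient stacks} $[X/G]$ (Definition~\ref{def:tq}). Hoyois's construction is a functor $\SH\colon\scr T^\op\to\CAlg(\PrL)$.

We say that a formalism of six operations $\D$ on $\Stk_B$ \emph{extends} $\SH$ if it comes with a transformation $\iota\colon\SH\to\D$ of functors $\scr T^\op\to\CAlg(\PrL)$ that is fully faithful and commutes with $j_\sharp$ for open immersions $j$ and with $p_*$ for projective morphisms $p$. Then $\iota$ commutes with $f_!$ for quasi-projective $f$. By adjunction, each of Hoyois's six operations is recovered from the corresponding operation of $\D$ by composing with $\iota$ and its right adjoint.

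\begin{theorem}[Theorems \ref{thm:global} and \ref{thm:def}]\label{thm:intro}
There is a formalism of six operations $\D$ on $\Stk_B$ that extends $\SH$, in which $f_!$ and $f^!$ are defined for every morphism $f$, and which has the following properties.
\begin{enumerate}
\item \textnormal{(Proper pushforward)} If $B$ is a $\Q$-scheme, the canonical map $f_!\to f_*$ is an equivalence for every proper morphism $f$. For arbitrary $B$, it is an equivalence for every proper representable $f$.
\item \textnormal{(Smooth pullback)} For every smooth morphism $f$, the object $\omega_f=f^!\1$ is invertible and stable under base change, and $\omega_f\otimes f^*\simeq f^!$.
\item \textnormal{(Base change)} For any $f$ and $p$ with the same target, with base changes $g$ and $q$, we have $f^*p_!\simeq q_!g^*$ and $f^!p_*\simeq q_*g^!$.
\item \textnormal{(Gluing)} A closed immersion $i$ and its open complement $j$ give cofiber sequences $j_!j^!\to\id\to i_*i^*$ and $i_!i^!\to\id\to j_*j^*$.
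\item \textnormal{(Immersive pushforward)} For every immersion $i$, both $i_*$ and $i_!$ are fully faithful.
\item \textnormal{(Monoidality)} Every $f^*$ is symmetric monoidal.
\item \textnormal{(Projection formulas)} For every $f$, we have $f_!(E\otimes f^*F)\simeq f_!E\otimes F$, $\Hom(f_!E,F)\simeq f_*\Hom(E,f^!F)$, and $f^!\Hom(F,F')\simeq\Hom(f^*F,f^!F')$.
\item \textnormal{(Homotopy invariance)} For every affine bundle $f$, both $f^*$ and $f^!$ are fully faithful.
\item \textnormal{(Constructible separation)} For every constructible cover $\{f_i\}$, the families $\{f_i^*\}$ and $\{f_i^!\}$ are conservative.
\end{enumerate}
\end{theorem}

Neither the hypothesis on $B$ in (1) nor the enlargement of $\SH$ can be avoided:

\begin{theorem}[Propositions \ref{prop:wild} and \ref{prop:genuine}]\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item A formalism as in Theorem~\ref{thm:intro} in which $f_!\to f_*$ is an equivalence for all proper morphisms exists if and only if $B$ is a $\Q$-scheme.
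\item For $B=\Spec\C$, the functors $f_!$ on the $\infty$-categories $\SH(T)$ themselves cannot be extended to $\B(\Z/3)\to B$ compatibly with composition and base change.
\end{enumerate}
\end{theorem}

We do not decide whether, in positive characteristic, (1) can be arranged for those proper morphisms whose stabilizers are linearly reductive. We make no uniqueness claim for $\D$, and we identify $\omega_f$ with the Thom sphere of the cotangent complex only for morphisms in $\scr T$ (Remark~\ref{rmk:twist}).

\subsection{Summary of the construction}

There are two steps. The first, over any base, produces the $\infty$-category $\SHg(X)$ of \emph{global} motivic spectra. Such an object consists of a spectrum $F_T\in\SH(T)$ for each map $T\to X$ with $T\in\scr T$, together with maps $g^*F_T\to F_{T'}$ that are required to be invertible only when $g\colon T'\to T$ is quasi-projective. That a global theory should supply the missing left adjoints was suggested in \cite[\S1.1]{Hoyois}. Our definition is modelled on the description of Schwede's global spectra by Linskens, Nardin, and Pol \cite{LNP}. We obtain the exceptional functors by regarding a stack as a presheaf on a category of finite chains of tame quotient stacks, where the extension theorem of Heyer and Mann \cite{HM} applies.

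For a gerbe $q$ with finite stabilizers, the global functor $q_!$ computes homotopy orbits while $q_*$ computes genuine fixed points. The second step forces them to agree, by adding \emph{deflations} in the sense of biset functors \cite{Bouc}. Formally, we tensor $\SHg$ with a parametrized category of biset functors, using the theory of ambidexterity of \cite{HL,CLL}. The result is denoted by $\SHd$. Two things then need proof. One is that ambidexterity spreads from gerbes to all proper morphisms; this rests on a base change theorem for coarse moduli spaces. The other is that $\SH$ still embeds. The unit biset functor is the groupoid of finite $G$-sets, and a tom Dieck splitting shows that its stabilization already has the values of the genuine sphere.

For the morphisms $\B G\to\B(G/N)$ with $G$ a finite constant group, base change, the Adams isomorphism, and the tom Dieck splitting are due to Gepner and Heller \cite{GH}. We need them for gerbes over arbitrary tame quotient stacks, and we include proofs in \S\ref{sec:coarse}.

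\subsection{Some applications}

Let $B$ be a $\Q$-scheme and let $f\colon X\to T$ be smooth and proper. Properties (1), (2), and (7) give \emph{Atiyah duality}: the object $f_!\omega_f$ of $\D(T)$ is dualizable, with dual $f_!\1$. In particular, every smooth proper Deligne--Mumford stack has a dualizable integral motive.

If moreover $X$ and $T$ lie in $\scr T$, the counit $f_*f^!\simeq f_!f^!\to\id$ and the full faithfulness of $\iota$ give \emph{Gysin maps}
\[
\Map_{\SH(X)}(\1,\s^{L_f}\otimes f^*E)\to\Map_{\SH(T)}(\1,E)\qquad(E\in\SH(T)),
\]
compatible with composition and with arbitrary base change. These involve only genuine equivariant spectra, and they exist for instance when $f$ is a finite gerbe or a weighted projective bundle.

\subsection{Notation and terminology}

We use the language of $\infty$-categories \cite{HTT,HA}. Presheaves take values in spaces, and products of stacks are taken over $B$. An \emph{affine bundle} is a torsor under a vector bundle. A morphism is \emph{quasi-projective} if it is finitely presented and factors through an immersion into a projective bundle, and \emph{projective} if it is also proper. A stack is \emph{linearly fundamental} if it is cohomologically affine and admits an affine morphism to some $\B\GL_n$. We write $I(X/T)$ for the relative inertia and $\s^{\scr E}$ for the Thom sphere of a locally free sheaf $\scr E$. Standard limit arguments for stacks \cite{RydhApprox} are used freely.

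\section{Some geometry of stacks}\label{sec:geometry}

\subsection{Tame quotient stacks}

\begin{definition}\label{def:tq}
A \emph{tame quotient stack} is a stack $T$ with a quasi-projective morphism to $\B G$, where $G$ is an affine, flat, finitely presented, linearly reductive group scheme over a finitely presented $B$-scheme, such that $\B G$ has the resolution property. These stacks form the full subcategory $\scr T\subset\Stk_B$.
\end{definition}

We recall some facts from \cite[\S2]{Hoyois}. Every $T\in\scr T$ has the resolution property. Hence it is quasi-affine over some $\B\GL_{n,\Z}$ and has affine diagonal \cite{Gross}. Finitely presented quasi-affine morphisms to $T$ are quasi-projective, and quasi-projective morphisms over $T$ compose. It follows that $\scr T$ has binary products and fiber products. Factoring through the graph, we also see that $f$ is quasi-projective whenever a composite $gf$ in $\scr T$ is.

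By \emph{Jouanolou's trick} \cite[Proposition 2.20]{Hoyois}, a stack that is quasi-projective over $T$ carries an affine bundle that is affine over $T$. In particular, Zariski-locally, every $T\in\scr T$ carries an affine bundle that is linearly fundamental.

Call a family of quasi-projective morphisms $T_b\to T$ \emph{separating} if the functors $\SH(T)\to\SH(T_b)$ are jointly conservative. Affine bundles, Nisnevich covers, and finite covers by finitely presented locally closed substacks are separating \cite[Theorem 1.1]{Hoyois}, and so are composites of separating families.

\subsection{Lifting charts}

\begin{definition}
Let $U\in\scr T$ and let $Z\to U$ be a morphism of presheaves on $\scr T$. A \emph{chart} is a map $V\to Z$ with $V\in\scr T$ such that $V\to U$ is quasi-projective. A set of charts is an \emph{atlas} if every chart $T\to Z$ admits a separating family $\{T_b\to T\}$ such that each $T_b\to Z$ factors through a member of the set.
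\end{definition}

\begin{proposition}\label{prop:charts}
Let $Z\to U$ be a morphism in $\Stk_B$ with $U\in\scr T$. The charts $V\to Z$ that are smooth form an atlas.
\end{proposition}

\begin{proof}
Choose $U\to\B G$ as in Definition~\ref{def:tq}, and let $T\to Z$ be a chart. By Jouanolou's trick we may assume that $T$ is affine over $\B G$. Fix a point $t$ of $T$, with image $z$ in $Z$. Let $\scr G_t\to\scr G_z$ be the map of residual gerbes and $k$ the residue field of $z$. By \cite[Appendix B]{RydhDev}, $\scr G_t$ is the generic fiber of a locally closed substack of $T$ that is a gerbe over an integral affine scheme. In particular, it is quasi-affine over $\B G$.

We first construct a chart over $\scr G_z$. This gerbe has the resolution property, since it is the classifying stack of an affine group after a finite extension of $k$. So it carries a locally free sheaf $\scr E$, of rank $n$ say, with quasi-affine classifying map. The restriction of $\scr E$ to $\scr G_t$ is a quotient of the pullback of a locally free sheaf $\scr F$ on $\B G$. Let $V_0\to\scr G_z$ be the stack of surjections $\scr F\to\scr E$. It is smooth over $\scr G_z$, it receives $\scr G_t$, and it is quasi-affine over the Grassmannian of rank $n$ quotients of $\scr F$ over $\B G_k$. Jouanolou's trick over $k$ gives an affine bundle $W_0\to V_0$ with $W_0$ affine over $\B G_k$, hence linearly fundamental.

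We now use two results of Alper, Hall, Halpern-Leistner, and Rydh. By \cite[Theorem 1.4]{AHHR}, a smooth morphism from a linearly fundamental stack to a residual gerbe of a quasi-separated stack $Z$ with affine stabilizers is the restriction of a smooth morphism $W\to Z$, with $W$ affine over some $\B\GL_m$. We apply this to $W_0\to\scr G_z$. As $W_0$ lives over a field, \cite[Theorem 1.5]{AHHR} says that a morphism from $W$ to a stack with affine diagonal that is representable on $W_0$ becomes affine on an \'etale neighborhood of $W_0$. So we may assume that $W$ is affine over $\B G$, and hence over $U$. Then $W\to Z$ is a smooth chart.

The affine bundle $\scr G_t\times_{V_0}W_0$ over $\scr G_t$ maps to $W$ over $Z$. By a limit argument, the bundle and the map extend over a finitely presented locally closed substack $T_t\subset T$ containing $t$. The constructible topology of $T$ is compact, so finitely many $T_t$ cover $T$. The corresponding affine bundles form the required separating family.
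\end{proof}

Let $\scr Y$ be the $\infty$-category of $2$-truncated spaces with finitely many components and finite homotopy groups. We regard $Y\in\scr Y$ as a constant \'etale sheaf, and so as a presheaf on $\scr T$. This functor preserves finite limits. The pullback of a $1$-truncated map of $\scr Y$ to an algebraic stack is a proper \'etale morphism of algebraic stacks.

\begin{lemma}\label{lem:Ycharts}
Let $B$ be a $\Q$-scheme, $U\in\scr T$, and $Y\in\scr Y$. The charts $V\to U\times Y$ with $V$ smooth over $U$ form an atlas.
\end{lemma}

\begin{proof}
Choose a quasi-affine morphism $U\to\B\GL_{n,\Q}$, and let $T\to U\times Y$ be a chart, which we may assume affine over $U$. Then $T$ is a cofiltered limit, with affine transition maps, of stacks that are quasi-affine and of finite type over $\B\GL_{n,\Q}$. The map $T\to Y$ factors through one of them, say $T_0$. Stratify $T_0$ by smooth $\Q$-stacks $T_a$. These are smooth over $\B\GL_{n,\Q}$, so $V_a=U\times_{\B\GL_{n,\Q}}T_a$ is a chart that is smooth over $U$. It receives the stratum $T\times_{T_0}T_a$ of $T$.
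\end{proof}

\subsection{Projective modifications}

The following form of Chow's lemma is a consequence of Rydh's flatification theorem; compare \cite{Rydh,KR}.

\begin{lemma}\label{lem:chow}
Let $X\to T$ be a proper representable morphism in $\Stk_B$ with $T\in\scr T$. There are finitely presented closed substacks $\emptyset=X_0\subset\dots\subset X_m\subset X$ with $|X_m|=|X|$, and projective morphisms $X'_a\to X_a$ that are isomorphisms over $X_a\smallsetminus X_{a-1}$, such that each $X'_a\to T$ is projective.
\end{lemma}

\begin{proof}
By approximation we may replace $T$ by a stack that is quasi-affine and of finite type over $\B\GL_{n,\Z}$. By noetherian induction it suffices, for $X$ integral, to find a projective morphism $X'\to X$ that is an isomorphism over a dense open substack and such that $X'$ is projective over $T$.

After a finite extension of its residue field, the generic gerbe of $X$ is $\B H$ for a subgroup $H\subset\GL_n$. By Chevalley's theorem, $\GL_n/H$ has an ample equivariant line bundle. Taking its norm and spreading out, we find a dense open $X^\circ\subset X$ that is quasi-projective over $\B\GL_{n,\Z}$, and hence over $T$. Let $P$ be its closure in a projective bundle over $T$, and $\Gamma$ its closure in $X\times_TP$. By \cite[Theorem 1.1]{Rydh}, a proper morphism of noetherian stacks can be made flat by a sequence of blowups of the target with centers outside the flat locus. Let $X'\to P$ be such a sequence for $\Gamma\to P$. A flat modification is an isomorphism, so $X'\to P$ factors through $\Gamma$. The stack $X'$ is projective over $T$, hence over $X$, and $X'\to X$ is an isomorphism over $X^\circ$.
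\end{proof}

\subsection{Coarse morphisms}\label{sub:coarse}

In this subsection $B$ is a $\Q$-scheme. A proper morphism $X\to X'$ in $\Stk_B$ has finite diagonal. It factors through its relative coarse space as $X\to M\to X'$, with $M\to X'$ proper and representable, and this factorization commutes with arbitrary base change \cite[\S3]{AOV2}. We call morphisms such as $\pi\colon X\to M$ \emph{coarse}. They are cohomologically affine and satisfy $\pi_*\scr O_X=\scr O_M$.

By a \emph{gerbe} we now mean a morphism that is \'etale-locally on the target a product with $\B K$, for a finite group $K$. Gerbes are coarse and \'etale. A gerbe over a quasi-compact stack is pulled back from a map in $\scr Y$, because the spaces $B\mathrm{Aut}(BK)$ belong to $\scr Y$.

Since $\GL_n$ is linearly reductive, a quasi-compact object of $\Stk_B$ with the resolution property belongs to $\scr T$ as soon as it maps to an object of $\scr T$. If $r\colon Z\to Z'$ is a gerbe and $Z$ has the resolution property, then so does $Z'$: the functor $r_*$ is exact, preserves locally free sheaves, and satisfies $r_*r^*\simeq\id$.

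\begin{lemma}\label{lem:coarse}
Let $\pi\colon X\to M$ be a coarse morphism.
\begin{enumerate}
\item If $M$ is quasi-compact, it has a finite stratification by finitely presented locally closed substacks $M_a$ such that $X\times_MM_a$ is a finitely presented nilpotent thickening of a gerbe over $M_a$.
\item If $M$ is linearly fundamental, then $X$ is linearly fundamental Nisnevich-locally on $M$.
\item Let $M$ and $X$ be linearly fundamental. Every affine bundle over $X$ has a section. Given a Nisnevich cover $\{W_i\to X\}$ by quasi-affine morphisms, Nisnevich-locally on $M$ one of its members has a section.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By approximation, $\pi$ is pulled back from a coarse morphism of $\Q$-stacks of finite type. For such a morphism, $X_{\mathrm{red}}\to M_{\mathrm{red}}$ is generically a gerbe, by generic flatness of the inertia. Now use noetherian induction.

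(2) Both $X$ and $M$ have the good moduli space $\Spec A$, where $A=\Gamma(M,\scr O)$. A finitely presented stack with affine diagonal and a good moduli space is linearly fundamental Nisnevich-locally on that space \cite[\S6]{AHR}.

(3) The first claim holds because $X$ is cohomologically affine. Let $A^h$ be the henselization of $A$ at a prime. The stack $X\otimes_AA^h$ has a unique closed point and is henselian along its residual gerbe, so that sections of quasi-affine \'etale morphisms over this gerbe extend to $X\otimes_AA^h$ \cite[\S3]{AHR}. Some $W_i$ has a section over the gerbe. Its extension descends to a Nisnevich neighborhood of the prime.
\end{proof}

\section{Global motivic homotopy theory}\label{sec:global}

In this section $B$ is arbitrary.

\subsection{Preliminaries}\label{sub:prelim}

For $T\in\scr T$, let $\Sm_T$ be the category of smooth quasi-projective $T$-stacks. Let $\HH(T)\subset\PSh(\Sm_T)$ consist of the Nisnevich sheaves that invert affine bundles. Then $\SH(T)$ is obtained from the pointed objects $\HH_\bullet(T)$ by inverting all Thom spheres. A quasi-projective morphism in $\scr T$ is a morphism of $G$-schemes for a single $G$, so \cite[Theorem 1.1]{Hoyois} applies to it. The functors $f_\sharp$, for $f$ smooth and quasi-projective, and $p_*$, for $p$ projective, satisfy base change along \emph{all} morphisms of $\scr T$ \cite[Remark 6.20]{Hoyois}. (The first statement is checked on generators, and the second follows from it by gluing and ambidexterity.)

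We use the abstract theory of \cite{HM}. A \emph{geometric setup} $(\scr C,E)$ is an $\infty$-category with a class of morphisms that contains the equivalences and is stable under composition, base change, and diagonals. A \emph{formalism of six operations} on it is a map of operads $\D\colon\Corr(\scr C,E)\to\PrL$; ours always take stable values. Let $f\in E$, with diagonal $\delta$ and with projections $\pi_1,\pi_2$ from the fiber square.

We call $f$ \emph{$\D$-smooth} if $\pi_1^*f^!\1\to\pi_2^!\1$ is an equivalence and $\omega_f=f^!\1$ is invertible. Then property (2) of Theorem~\ref{thm:intro} holds for $f$. Moreover, $f^*$ has the left adjoint $f_\sharp=f_!(\omega_f\otimes-)$, which satisfies base change and the projection formula and commutes with $!$-pushforwards. A truncated morphism is \emph{$\D$-\'etale} if it and its iterated diagonals are $\D$-smooth, and then $f_!\simeq f_\sharp$.

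The \emph{$\D$-proper} morphisms are defined by induction, starting from the equivalences. If $\delta$ is $\D$-proper, let $\nu_f\colon f_!\to f_*$ be adjoint to
\[
f^*f_!\simeq\pi_{2!}\pi_1^*\to\pi_{2!}\delta_*\delta^*\pi_1^*\simeq\pi_{2!}\delta_!\simeq\id.
\]
Then $f$ is $\D$-proper if $\nu_f$ is an equivalence. This is the canonical map of Theorem~\ref{thm:intro}(1). It is compatible with composition, pullback, and $!$-pushforward. For $\D$-\'etale $f$, its definition is that of the norm map of \cite{HL}.

We need the following facts. For (a) see \cite[Proposition 3.3.3]{HM} and \cite{CLLSpan}, for (b) see \cite[Theorem 3.4.11]{HM}, and for the rest see \cite[\S\S4.2--4.7]{HM}.
\begin{itemize}
\item[(a)] Let $\scr C$ be a $(2,1)$-category with finite limits. Let $\mathbf I$, $\mathbf P$, and $E=\mathbf P\circ\mathbf I$ each define a geometric setup, and let $\D\colon\scr C^\op\to\CAlg(\PrL)$. Suppose that the maps in $\mathbf I$ have left adjoints $j_\sharp$ and those in $\mathbf P$ have colimit-preserving right adjoints $p_*$, both satisfying base change and the projection formula, and that $j_\sharp p'_*\simeq p_*j'_\sharp$ in cartesian squares. Then $\D$ extends to a formalism on $(\scr C,E)$ in which $\mathbf I$ is $\D$-\'etale and $\mathbf P$ is $\D$-proper.
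\item[(b)] A formalism on a small setup $(\scr C,E)$ extends to a setup $(\PSh(\scr C),E')$, sending colimits to limits. A morphism belongs to $E'$ if its pullbacks to all representables do, or if its source has a small universal $!$-cover in $E'$ on which it does. (Such a cover is only required to satisfy $!$-descent after every base change; it need not be surjective.)
\item[(c)] The $\D$-smooth and $\D$-proper morphisms are stable under composition and base change. In the situation of (b), both conditions can be checked after pullback to all representables.
\item[(d)] A set of $\D$-smooth morphisms $g_a\colon X_a\to X$ with jointly conservative pullbacks is a universal $!$-cover. A morphism $f\in E$ with source $X$ is $\D$-smooth if all the $fg_a$ are.
\item[(e)] A morphism $f$ with $\D$-proper diagonal is $\D$-proper if $\1$ lies in the thick subcategory generated by the objects $g_*\1$ with $g$ and $fg$ both $\D$-proper.
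\item[(f)] A morphism of formalisms $\D\to\D'$ carries $\D$-smoothness and $\D$-properness to $\D'$-smoothness and $\D'$-properness, and commutes with the corresponding $f_\sharp$ and $f_*$.
\end{itemize}

\subsection{Diagrams}

As in \cite[\S2.4]{Ayoub}, we evaluate $\SH$ on diagrams. Let $\scr D$ be the category of pairs $(I,U)$, with $I$ a finite poset and $U\colon I\to\scr T$. A morphism $(\alpha,u)\colon(J,V)\to(I,U)$ consists of a map $\alpha\colon J\to I$ and a transformation $u\colon V\to U\alpha$. Let $\SH(I,U)$ be the $\infty$-category of all sections over $I^\op$ of the cocartesian fibration classified by $\SH$. An object is a family $F_i\in\SH(U_i)$ with coherent maps $F_k|_{U_i}\to F_i$ for $i\le k$. Colimits and tensor products are computed vertexwise, and $((\alpha,u)^*F)_j=u_j^*F_{\alpha(j)}$.

The category $\scr D$ has binary products and fiber products. We formally add a final object, to which we assign the $\infty$-category of spectra, and whose identity is included in the classes below. Define:
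\begin{itemize}
\item $(\alpha,u)\in\mathbf I$ if $\alpha$ is the inclusion of a downward closed subset and $u$ is a cartesian transformation consisting of open immersions;
\item $(\alpha,u)\in\mathbf P$ if $\alpha$ is an isomorphism and each $u_j$ is projective.
\end{itemize}

\begin{lemma}\label{lem:diagrams}
The functor $\SH$ extends to a formalism of six operations on $(\scr D,\mathbf P\circ\mathbf I)$.
\end{lemma}

\begin{proof}
We apply (a). Both classes are stable under composition, base change, and diagonals. To see the same for $\mathbf P\circ\mathbf I$, it suffices to show that, for $(J,V)\to(I,U)$ in $\mathbf I$, every $(J,W)\to(J,V)$ in $\mathbf P$ is the pullback of some $(I,\bar W)\to(I,U)$ in $\mathbf P$.

Put $\bar W_i=U_i$ for $i\notin J$, and proceed by descending induction on $i\in J$. Let $M_i$ be the limit, over $U_i$, of the stacks $\bar W_k\times_{U_k}U_i$ for $k>i$. It is projective over $U_i$. The morphism $W_i\to M_i$ is quasi-projective, so we can immerse $W_i$ in a projective bundle $P$ over $M_i$. Being proper over $V_i$, the stack $W_i$ is closed in $P\times_{U_i}V_i$. We take for $\bar W_i$ a finitely presented closed substack of $P$ that extends it, which exists by \cite[Lemma 2.10]{Hoyois}.

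For $p\in\mathbf P$, fiberwise right adjoints assemble to a relative right adjoint \cite[\S7.3.2]{HA}, so $p_*$ is computed vertexwise. For $j\in\mathbf I$, smooth base change shows that $j_\sharp$ is computed vertexwise on $J$, and it is zero outside $J$. The remaining hypotheses of (a) can thus be checked at each vertex, where they are the facts recalled in \S\ref{sub:prelim}.
\end{proof}

A smooth quasi-projective morphism of one-point diagrams is $\SH$-smooth. Indeed, $f^!$ commutes with smooth pullback and $f^!\1\simeq\s^{\Omega_f}$ \cite[\S6.2]{Hoyois}.

Let $\scr C\subset\scr D$ be the category of \emph{chains}. Its objects are the $(I,U)$ with $I$ totally ordered, possibly empty, and its morphisms are the $(\alpha,u)$ with every $u_j$ quasi-projective. Let $E$ consist of those morphisms for which $\alpha$ is the inclusion of an initial segment and $u$ is cartesian. Such a morphism is a base change in $\scr D$ of a quasi-projective morphism of one-point diagrams, followed by a morphism in $\mathbf I$. By cancellation for quasi-projective morphisms, its pullbacks in $\scr C$ exist and agree with those in $\scr D$.

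Thus $(\scr C,E)$ is a geometric setup, and Lemma~\ref{lem:diagrams} restricts to a formalism on it. By (b) we obtain a formalism $\SH$ on $(\PSh(\scr C),E')$.

\subsection{Global motivic spectra}

For $X\in\PSh(\scr T)$, define $h_X\in\PSh(\scr C)$ by $h_X(I,U)=\lim_iX(U_i)$. The functor $h$ preserves limits.

\begin{definition}
The $\infty$-category of \emph{global motivic spectra} over $X$ is $\SHg(X)=\SH(h_X)$. A morphism $f$ of presheaves on $\scr T$ is \emph{admissible} if $h_f\in E'$.
\end{definition}

So $\SHg$ is a formalism of six operations on $\PSh(\scr T)$, with exceptional functors for the admissible morphisms.

\begin{proposition}\label{prop:sections}
$\SHg(X)$ is the $\infty$-category of sections $T\mapsto F_T\in\SH(T)$ over $(\scr T_{/X})^\op$ that are cocartesian over the quasi-projective morphisms.
\end{proposition}

\begin{proof}
Let $\scr K$ be the category of pairs $(\sigma,i)$, where $\sigma=(I,U)$ is a chain over $h_X$ and $i\in I$. A morphism $(\tau,j)\to(\sigma,i)$ is a morphism $(\alpha,u)$ over $h_X$ with $\alpha(j)\le i$. Let $\epsilon\colon\scr K\to\scr T_{/X}$ send $(\sigma,i)$ to $U_i$. Then $\SHg(X)=\lim_\sigma\SH(\sigma)$ is the $\infty$-category of sections of $\SH\circ\epsilon$ over $\scr K^\op$ that are cocartesian over the morphisms with $\alpha(j)=i$. The images of these morphisms under $\epsilon$ are exactly the quasi-projective morphisms. It therefore suffices to show that $\epsilon$ is the localization at the class $\scr V$ of morphisms with $\alpha(j)=i$ and $u_j$ invertible.

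By \cite[Theorem 3.8]{MG}, this localization is presented by the simplicial space $[k]\mapsto|\Fun([k],\scr K)^{\scr V}|$, where we keep only the transformations with components in $\scr V$. So it is enough to show that the category of lifts of a simplex $A_0\to\dots\to A_k$ of $\scr T_{/X}$ is weakly contractible.

We claim that the lift $\eta_m=((A_0\to\dots\to A_m),m)$ is initial. Let $(\sigma_m,i_m)_m$ be another lift, with transition maps $(\alpha_{lm},u_{lm})$. A morphism to it from $\eta$ is prescribed on the last vertex of each $\eta_l$. By naturality, it must then send the vertex $l$ of $\eta_m$ to $\alpha_{lm}(i_l)$, by means of the component of $u_{lm}$ at $i_l$. In the same way, its value on the edge $l\to l+1$ is prescribed in $\eta_{l+1}$ by the identification of the images under $\epsilon$, and hence in each later $\eta_m$. These prescriptions define a morphism, which proves the claim.
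\end{proof}

For $T\in\scr T$, the cocartesian sections give a fully faithful symmetric monoidal functor $\iota\colon\SH(T)\to\SHg(T)$, natural in $T$. Its right adjoint is $\rho(F)=F_T$, which preserves colimits. By adjunction, $\rho f_*\simeq f_*\rho$ for every morphism $f$ in $\scr T$.

\subsection{The exceptional functors}

\begin{lemma}\label{lem:criterion}
Let $f\colon X'\to X$ be a morphism in $\PSh(\scr T)$. Suppose that for every $U\to X$ with $U\in\scr T$, the presheaf $Z=U\times_XX'$ has an atlas consisting of admissible $\SHg$-smooth morphisms $V\to Z$. Then:
\begin{enumerate}
\item $f$ is admissible.
\item If all the morphisms $V\to U$ are smooth, $f$ is $\SHg$-smooth.
\item If $F_V=0$ for all $V$ in the atlas over $U$, then $(f_!F)_U=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (b) and (c), it suffices to consider the base change $P\to\sigma$ of $h_f$ to a chain $\sigma=(U_0\to\dots\to U_n)$; over the empty chain it is an equivalence. Let $\sigma_{\le k}$ be the initial segment ending with $U_k$, and let $Z_k=U_k\times_XX'$. For $V$ in the atlas of $Z_k$, put
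\[
\tau_{k,V}=(V\times_{U_k}U_0\to\dots\to V\times_{U_k}U_{k-1}\to V)=\sigma_{\le k}\times_{h_{U_k}}h_V.
\]
The morphism $\tau_{k,V}\to\sigma$ lies in $E$, and it is $\SH$-smooth if $V\to U_k$ is smooth. The morphism $\tau_{k,V}\to P$ is a base change of $h_V\to h_{Z_k}$ followed by a base change of $\sigma_{\le k}\to\sigma$. So it lies in $E'$ and is $\SH$-smooth.

By (b) and (d), all three assertions follow once we know that an object $F\in\SH(P)$ that vanishes on every $\tau_{k,V}$ is zero. It suffices to test $F$ on one-point chains over $P$. Such a chain is an index $k$ together with a chart $T\to Z_k$. Choose a separating family $\{T_b\to T\}$ and factorizations $T_b\to V\to Z_k$. The morphism $T_b\to V$ is quasi-projective by cancellation, so it defines a morphism of chains $T_b\to\tau_{k,V}$ over $P$. Hence $F$ vanishes on each $T_b$, and therefore on $T$.
\end{proof}

\begin{theorem}\label{thm:global}
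Every morphism in $\Stk_B$ is admissible. The formalism $\SHg$ on $\Stk_B$ extends $\SH$ and has properties \textnormal{(2)--(9)} of Theorem~\ref{thm:intro}. Smooth morphisms are $\SHg$-smooth, and proper representable morphisms are $\SHg$-proper.
\end{theorem}

\begin{proof}
Say that $f$ has \emph{level} $0$ if its base change to every object of $\scr T$ is quasi-projective, and level $m+1$ if its diagonal has level $m$. These classes increase with $m$ and are stable under composition and base change. Every morphism has level $3$.

If $f$ has level $0$, then $h_f$ is representable in $E$. So $f$ is admissible, and $f_!$ is computed at each $T$ by Hoyois's functor. By (c), $f$ is $\SHg$-smooth if it is smooth and $\SHg$-proper if it is proper. In particular, $\iota$ commutes with $j_\sharp$ and $p_*$. Closed immersions, their complements, and affine bundles have level $0$. Hence the first cofiber sequence in (4), and the equivalence $f_\sharp f^*\simeq\id$ for an affine bundle $f$, can be checked at each $T$, where they are known.

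Next we show, by induction on the level, that every morphism is admissible and every smooth morphism is $\SHg$-smooth. Let $f$ have level $m+1$ and let $Z\to U$ be a base change of $f$ with $U\in\scr T$. A chart factors as $V\to V\times_UZ\to Z$. The first map is a base change of the diagonal of $f$, and the second has level $0$, so the chart has level $m$. By induction and Proposition~\ref{prop:charts}, Lemma~\ref{lem:criterion} applies to the smooth charts. If $f$ is smooth, they are smooth over $U$. This completes the induction.

Let $f\colon X\to T$ be proper and representable. Its diagonal is a closed immersion, hence $\SHg$-proper. By (c) we may assume that $T\in\scr T$, and we use the notation of Lemma~\ref{lem:chow}. By gluing and base change, the pushforwards to $X$ of the unit objects of $X_a$, $X_{a-1}$, $X'_a$, and $X'_a\times_{X_a}X_{a-1}$ form a cartesian square, and that of $X_m$ is $\1_X$. So $\1_X$ lies in the thick subcategory generated by the $g_*\1$ with $g$ and $fg$ projective, and (e) applies.

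Properties (3), (6), and (7) hold in any formalism. The second sequence in (4) is adjoint to the first, (5) follows from base change, (8) for $f^!$ follows from (2), and (9) follows from (4).
\end{proof}

\begin{remark}\label{rmk:twist}
Let $f\colon X\to T$ be a smooth morphism in $\scr T$. Choose a locally free sheaf $\scr E$ of rank $n$ on $X$ with quasi-affine classifying map. Then $g\colon X\to T\times\B\GL_n$ is smooth of level $0$, and so is the diagonal of $\B\GL_n$. For such morphisms, $\omega$ is at each vertex the Thom sphere of the sheaf of differentials. Since an invertible section is cocartesian, we get $\omega_f\simeq\iota(\s^{\Omega_g}\otimes\s^{-\scr E\otimes\scr E^\vee})$. This is the Thom sphere $\s^{L_f}$ of the cotangent complex.
\end{remark}

\section{Pushforward along coarse morphisms}\label{sec:coarse}

In this section and the next, $B$ is a $\Q$-scheme.

\subsection{Finite homotopy types}

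\begin{lemma}\label{lem:Y}
Every morphism in $\scr Y$ is admissible and $\SHg$-\'etale.
\end{lemma}

\begin{proof}
For $1$-truncated morphisms this follows from Theorem~\ref{thm:global}, by (b) and (c). This case includes the diagonal of any $Y\in\scr Y$. A chart as in Lemma~\ref{lem:Ycharts} factors as $V\to V\times Y\to U\times Y$, so it is admissible and $\SHg$-smooth. Lemma~\ref{lem:criterion} now gives the claim for $Y\to *$. A general morphism $Y'\to Y$ factors through $Y'\times Y$.
\end{proof}

\begin{lemma}\label{lem:probes}
Let $\pi\colon\mathfrak X'\to\mathfrak X$ be either a coarse morphism in $\Stk_B$, or the product of an object of $\Stk_B$ with a gerbe in $\scr Y$. Consider the $\SHg$-smooth morphisms $V\to\mathfrak X$ such that $V$ and $V'=V\times_{\mathfrak X}\mathfrak X'$ lie in $\scr T$. The functors $F\mapsto F_V$ are jointly conservative on $\SHg(\mathfrak X)$, and $(\pi_*F')_V\simeq\pi_{V*}(F'_{V'})$ for $F'\in\SHg(\mathfrak X')$.
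\end{lemma}

\begin{proof}
The last formula follows from smooth base change and $\rho\pi_{V*}\simeq\pi_{V*}\rho$.

Write $\mathfrak X=X\times Y$, with $X\in\Stk_B$ and $Y\in\scr Y$. Suppose that all the $F_V$ vanish, and let $T\to\mathfrak X$ with $T\in\scr T$. To prove that $F_T=0$, we may replace $T$ by the members of a separating family. So we may assume that $T$ is quasi-affine over $U=\B\GL_{n,B_0}$, for an affine open $B_0\subset B$. By Proposition~\ref{prop:charts} for $X\times U\to U$, we may assume that $T\to X$ factors through a quasi-projective morphism $T\to V_1$ with $V_1$ smooth over $X$. By Lemma~\ref{lem:Ycharts}, we may assume that $T\to V_1\times Y$ factors through a quasi-projective morphism $T\to V_2$ such that $V_2\to V_1\times Y$ is $\SHg$-smooth.

It remains to see that $F_{V_2}=0$. By Jouanolou's trick and Lemma~\ref{lem:coarse}(2), $V_2$ has a separating family of smooth morphisms $V\to V_2$ with $V'\in\scr T$, and $F_V=0$ for these.
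\end{proof}

\subsection{Exactness and supports}

Fix a coarse morphism $\pi\colon X\to M$ in $\scr T$. The next lemma is modelled on the exactness of finite pushforwards in \cite[\S3]{MV} and \cite[\S2]{BH}.

\begin{lemma}\label{lem:exact}
The functor $\pi_*\colon\PSh(\Sm_X)\to\PSh(\Sm_M)$ commutes with motivic localization. The functor $\pi_*\colon\HH_\bullet(X)\to\HH_\bullet(M)$ preserves colimits and smash products, and $\id\simeq\pi_*\pi^*$.
\end{lemma}

\begin{proof}
On presheaves, $\pi_*$ preserves limits, colimits, and motivic spaces. We show that it preserves motivic equivalences. These are generated by the projections $\A^1\times W\to W$ and by the sieves $R\subset W$ generated by a Nisnevich cover or by an affine bundle. (An affine bundle is $\A^1$-equivalent to the sieve it generates, because it has a section over each term of its \v Cech nerve.)

For the projections, note that $\pi_*\A^1=\A^1$. For the sieves, the pullback of $\pi_*R\subset\pi_*W$ to $U\in\Sm_M$ is the sieve of those $U'\to U$ for which $X\times_MU'\to W$ lies in $R$. Locally for the topology generated by Nisnevich covers and affine bundles, $U$ is linearly fundamental, and then so is $X\times_MU$. By Lemma~\ref{lem:coarse}(3), our sieve is covering for this topology, and hence a motivic equivalence. Since colimits are universal, so is $\pi_*R\subset\pi_*W$.

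It follows that $\pi_*$ preserves colimits and finite products on $\HH(X)$, whence the pointed statements. Finally, $\Sm_M\to\Sm_X$ is fully faithful by the universal property of coarse spaces, so $\id\simeq\pi_*\pi^*$.
\end{proof}

For $P\in\scr T_{/M}$, let
\[
\N(P)=\HH_\bullet(P)\otimes_{\HH_\bullet(M)}\SH(M),
\]
in which only the spheres coming from $M$ are inverted. By Lemma~\ref{lem:exact}, $\pi^*\dashv\pi_*$ is an adjunction of $\HH_\bullet(M)$-modules. Hence $\pi_*\colon\N(X)\to\SH(M)$ is $\SH(M)$-linear, preserves colimits, and commutes with $\Sigma^\infty$.

The functor $\gamma\colon\N(X)\to\SH(X)$ inverts the remaining spheres, which are compact and symmetric. So its right adjoint $\gamma^R$ preserves colimits, and the description of $\SH(X)$ by spectrum objects \cite[\S6.1]{Hoyois} gives a filtered colimit
\begin{equation}\label{eqn:stab}
\gamma^R(\s^{-\scr E}\otimes\gamma F)\simeq\colim_{\scr W}\Hom(\s^{\scr E\oplus\scr W},\s^{\scr W}\otimes F),
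\end{equation}
where $\scr W$ ranges over finite formal sums of locally free sheaves on $X$.

Given a quasi-compact open immersion $j$, we say that an object is \emph{supported over} its source if it lies in the image of $j_\sharp$, or of the corresponding functor for a base change of $j$.

\begin{proposition}\label{prop:support}
For every quasi-compact open $M^\circ\subset M$, the functor $\pi_*\colon\SH(X)\to\SH(M)$ preserves objects supported over $M^\circ$.
\end{proposition}

\begin{proof}
We first prove this for $\pi_*\colon\N(X)\to\SH(M)$. By linearity, it suffices to consider $\Sigma^\infty W_+$ with $W\in\Sm_X$ lying over $M^\circ$. As $\pi$ is surjective, the presheaf $\pi_*W$ maps to $M^\circ$, which gives the claim.

The objects of $\SH(X)$ supported over $M^\circ$ are generated under colimits by the $\s^{-\scr E}\otimes\gamma F$ with $F\in\N(X)$ supported over $M^\circ$. By \eqref{eqn:stab}, it is enough to show that $\pi_*\Hom(\s^{\scr W},F)$ is supported over $M^\circ$ for all such $F$ and all $\scr W$. Since $\s^{\scr W}\simeq\P(\scr W\oplus\scr O)/\P(\scr W)$, we may instead consider $\pi_*p_*p^*F$ for a projective bundle $p\colon P=\P(\scr W)\to X$.

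The coarse space of $P$ relative to $M$ is $\bar P=\Proj\pi_*\Sym\scr W$. It is proper over $M$ and has a relatively ample line bundle. As $M$ has the resolution property, $\bar p\colon\bar P\to M$ is projective. By \cite[Lemma 6.2]{Hoyois} we have $\N(\bar P)=\SH(\bar P)$, so $\N(P)$ is unchanged if we form it relative to $\bar P$. The first paragraph, applied to $\pi'\colon P\to\bar P$, shows that $\pi'_*p^*F$ is supported over $M^\circ$. So is $\bar p_*\pi'_*p^*F\simeq\pi_*p_*p^*F$, by \cite[Corollary 6.12]{Hoyois}.
\end{proof}

\begin{corollary}\label{cor:support}
For $\pi$ as in Lemma~\ref{lem:probes} and $j$ a quasi-compact open immersion into $\mathfrak X$, the exchange map $j_!\pi_*\to\pi_*j_!$ is an equivalence in $\SHg$.
\end{corollary}

\begin{proof}
The assertion is that $\pi_*$ preserves supported objects. Being supported over the source of $j$ can be tested by the functors $F\mapsto F_V$ of Lemma~\ref{lem:probes}, which commute with $j_!j^*$. So the claim follows from Proposition~\ref{prop:support}.
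\end{proof}

\subsection{Gerbes}

Let $q\colon Z\to T$ be a proper \'etale morphism in $\scr T$. It is the composite of a gerbe and a finite \'etale morphism. It is $\SHg$-\'etale and has finite diagonal, so $\nu_q\colon q_\sharp\simeq q_!\to q_*$ is defined in $\SHg$.

Let $\scr F_n(q)\subset\Sm_Z$ be the sieve of those $V$ for which all fibers of $I(V/T)$ have order at most $n$. Put $e_n(q)=\Sigma^\infty\scr F_n(q)_+\in\SH(Z)$, and let $\tilde e_n(q)$ be the cofiber of $e_n(q)\to\1$. Then $e_0=0$, $e_n=\1$ for large $n$, and $e_n/e_{n-1}\simeq e_n\otimes\tilde e_{n-1}$. Moreover, $e_n\otimes F$ is a colimit of objects $g_\sharp g^*F$ with $g\in\scr F_n(q)$, and it is zero if and only if all these $g^*F$ are.

\begin{lemma}\label{lem:vanish}
Let $V\to Z$ be a representable morphism in $\scr T$ such that the fibers of $I(V/T)$ have order at most $n$. Then $\tilde e_n(q)$ vanishes on $V$.
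\end{lemma}

\begin{proof}
We may assume that $V$ is linearly fundamental. Then $V\to Z$ is representable and cohomologically affine, hence affine \cite[\S3]{Alper}. Embed $V$ in a vector bundle over $Z$. The order of the inertia is upper semicontinuous, so $V$ has an open neighborhood in $\scr F_n(q)$.
\end{proof}

\begin{lemma}[Geometric fixed points]\label{lem:geometric}
Let $r\colon Z\to T$ be a gerbe in $\scr T$ with inertia of constant order $n$. For $E\in\SH(T)$, the map $E\to r_*(\tilde e_{n-1}(r)\otimes r^*E)$ is an equivalence.
\end{lemma}

\begin{proof}
Form $F=\tilde e_{n-1}(r)\otimes r^*E$ in $\N(Z)$, relative to $T$. The sieve $r_*\scr F_{n-1}(r)$ contains only the empty stack. By Lemma~\ref{lem:exact}, we get $E\simeq r_*F$. It remains to show that $F\simeq\gamma^R\gamma F$.

Every locally free sheaf on $Z$ is the sum of one pulled back from $T$, whose sphere is invertible in $\N(Z)$, and one with $r_*\scr W=0$. In the second case $\V(\scr W)\smallsetminus0$ belongs to $\scr F_{n-1}(r)$, so $F$ vanishes on it. Hence the zero section induces equivalences $F\simeq\s^{\scr W}\otimes F\simeq\Hom(\s^{\scr W},\s^{\scr W}\otimes F)$. Thus $F$ maps by an equivalence to every term of \eqref{eqn:stab} for $\scr E=0$.
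\end{proof}

\begin{lemma}[Adams isomorphism]\label{lem:adams}
For $F\in\SH(Z)$, both of the following maps are equivalences:
\[
\rho q_!\iota F\longleftarrow\rho q_!\iota(e_1(q)\otimes F)\xrightarrow{\ \nu_q\ }q_*(e_1(q)\otimes F).
\]
\end{lemma}

\begin{proof}
The smooth charts of $Z\to T$ lie in $\scr F_1(q)$. So the first map is an equivalence by Lemma~\ref{lem:criterion}(3).

On $\SH(Z)$, both $\rho q_!\iota$ and $q_*$ preserve colimits, the latter because $q^*$ preserves the compact generators. It therefore suffices to show that $\nu_q$ is invertible on the image of $g_!$, for $g\colon V\to Z$ in $\scr F_1(q)$. By Zariski descent and Jouanolou's trick we may take $V$ linearly fundamental, so that $h=qg$ is affine. Factor $g$ as
\[
V\xrightarrow{\delta}Z\times_TV\xrightarrow{h'}Z,
\]
and let $q'\colon Z\times_TV\to V$ be the projection. The map $\nu_qh'_!$ is the composite of $h_!\nu_{q'}$ and the exchange map $h_!q'_*\to q_*h'_!$. The exchange map is an equivalence: this is clear for projective morphisms, it holds for open immersions by Corollary~\ref{cor:support}, and $h$ is a composite of these. Finally, $\delta$ is finite \'etale and $q'\delta=\id$, so $\nu_{q'}\delta_!$ is an equivalence.
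\end{proof}

Now let $q\colon Z\to T$ be a gerbe in $\scr T$. Let $c\colon\tilde Z\to Z$ be the finite \'etale morphism that parametrizes subgroups $K\subset I(Z/T)$. Let $r\colon\tilde Z\to\bar Z$ be the rigidification by $K$ \cite[Appendix A]{AOV1}, and let $s\colon\bar Z\to T$ be the structure map, which is proper and \'etale. Over a fiber $\B G$, we have
\[
\tilde Z=\coprod_{(K)}\B N_G(K),\qquad\bar Z=\coprod_{(K)}\B(N_G(K)/K).
\]
Thus $\bar Z$ classifies the fiberwise connected finite \'etale covers of $Z$, and $(r,c)\colon\tilde Z\to\bar Z\times_TZ$ is the universal one. All these stacks lie in $\scr T$, by \S\ref{sub:coarse}.

For a finite \'etale morphism $k$, let $\deg(k)$ be the transformation $\id\to k_*k^*\simeq k_\sharp k^*\to\id$. Let $E\in\SHg(T)$. By adjunction and base change, maps $s_\sharp s^*E\to q_*q^*E$ correspond to endomorphisms of the pullback of $E$ to $\bar Z\times_TZ$. Let
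\begin{equation}\label{eqn:theta}
\theta_E\colon s_\sharp s^*E\to q_*q^*E
\end{equation}
correspond to $\deg(r,c)$.

\begin{proposition}[Splitting]\label{prop:splitting}
For every $E\in\SH(T)$, the map $\rho(\theta_{\iota E})$ is an equivalence.
\end{proposition}

\begin{proof}
We use the classical method of isotropy separation, and we omit pullbacks of $E$ from the notation. The map $\theta$ is the composite
\[
s_\sharp E\xrightarrow{\nu_s}s_*E\to s_*r_*E\simeq q_*c_\sharp E\to q_*E.
\]
Indeed, $\nu_s$ corresponds to the degree of the diagonal of $s$. Composing with the unit of $r$ gives the degree of the graph $\tilde Z\to\bar Z\times_T\tilde Z$, and composing further with the counit of $c$ gives $\deg(r,c)$.

Decompose $\theta=\sum_n\theta_n$ according to the order $n$ of $K$. Fix $n$, and restrict $c$, $r$, and $s$ to the corresponding components. Put $d=c_\sharp r^*e_1(s)$. By Lemma~\ref{lem:adams} for $s$, the map $\rho(\theta_n)$ is
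\[
s_*(e_1(s)\otimes E)\to s_*r_*(r^*e_1(s)\otimes E)\simeq q_*(d\otimes E)\to q_*E.
\]
As $d$ is a colimit of objects of $\scr F_n(q)$, the map $d\to\1$ factors through $e_n(q)$. The objects $q_*(e_n(q)\otimes E)$ form a finite filtration of $q_*E$. So it suffices to prove, for each $n$, that the two maps
\[
s_*(e_1(s)\otimes E)\to q_*(d\otimes\tilde e_{n-1}(q)\otimes E)\to q_*(e_n(q)\otimes\tilde e_{n-1}(q)\otimes E)
\]
are equivalences.

If $V\in\Sm_{\tilde Z}$ lies over an object of $\scr F_1(s)$, then $I(V/T)=I(V/\bar Z)$. Hence
\[
r^*e_1(s)\otimes c^*\tilde e_{n-1}(q)\simeq r^*e_1(s)\otimes\tilde e_{n-1}(r),
\]
and the first map is an equivalence by Lemma~\ref{lem:geometric}, applied to $e_1(s)\otimes E$.

For the second, we show that $d\otimes\tilde e_{n-1}(q)\to e_n(q)\otimes\tilde e_{n-1}(q)$ is an equivalence. Both sides are unchanged by tensoring with $e_n(q)$, so we may pull back to some $V\in\scr F_n(q)$. Let $W\subset V$ be the closed substack over which $K_0=I(V/T)$ is locally free of rank $n$; there $K_0$ is a finite \'etale subgroup of $I(Z/T)$. Both sides vanish on $V\smallsetminus W$, so by gluing we may pull back to $W$. Now $W\times_Z\tilde Z=W\amalg W'$, according to whether $K=K_0$ or not.

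The map from the first summand to $\bar Z$ factors through the rigidification of $W$ by $K_0$, which is representable over $T$. By Lemma~\ref{lem:vanish}, $e_1(s)$ pulls back to $\1$ on it. So this summand of $d$ maps by an equivalence to $e_n(q)|_W=\1$.

It remains to show that $e_1(s)\otimes\tilde e_{n-1}(q)$ vanishes on $W'$. This can be checked on $W'\times_{\bar Z}V'$ for $V'\in\scr F_1(s)$. The inertia of this stack over $T$ is contained in $K\cap K_0$, which has order less than $n$. So Lemma~\ref{lem:vanish} applies again.
\end{proof}

\section{Ambidexterity for proper morphisms}\label{sec:def}

\subsection{Parametrized categories}

A \emph{$\scr Y$-category} is a functor from $\scr Y^\op$ to $\infty$-categories, or equivalently a category internal to $\PSh(\scr Y)$. Since $\scr Y$ has pullbacks, it is \emph{presentable} exactly when it lands in $\PrL$ and the functors $y^*$ have left adjoints $y_\sharp$ satisfying base change. A morphism is \emph{cocontinuous} if it preserves fiberwise colimits and the functors $y_\sharp$.

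By Martini and Wolf \cite{MW}, presentable $\scr Y$-categories form a symmetric monoidal $\infty$-category $\PrL(\scr Y)$, whose multimorphisms are the functors that are cocontinuous in each variable. Its unit is the $\scr Y$-category $\Omega$ of spaces, and the formation of presheaves is symmetric monoidal. The tensor product $\mathsf C\otimes\mathsf M$ is the $\scr Y$-category of continuous functors $\mathsf M^\op\to\mathsf C$. In this description, the right adjoint of $f\otimes\mathsf M$ is composition with the right adjoint of $f$.

Let $\scr Q_0$ and $\scr Q_1$ be the classes of $0$-truncated and $1$-truncated maps in $\scr Y$. The former are the finite covers. For $\scr Q$ either class, a $\scr Y$-category is \emph{$\scr Q$-semiadditive} if, for $q\in\scr Q$, the adjoints $q_\sharp$ and $q_*$ exist and satisfy base change, and the norm $q_\sharp\to q_*$ is an equivalence. We write $\Fun^{\scr Q}$ for the $\scr Y$-category of functors that commute with $q_*$ for $q\in\scr Q$. We use the following results of Cnossen, Lenz, and Linskens \cite[Theorems A--C and Corollary E]{CLL}.
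\begin{itemize}
\item[(g)] The $\scr Y$-category of spans in $\scr Q$ is $\scr Q$-semiadditive. For presentable $\mathsf C$, there is a $\scr Q$-semiadditive presentable $\scr Y$-category $\CMon^{\scr Q}(\mathsf C)$ over $\mathsf C$ such that $\Fun^{\scr Q}(\mathsf R,\CMon^{\scr Q}(\mathsf C))\simeq\Fun^{\scr Q}(\mathsf R,\mathsf C)$ for every $\scr Q$-semiadditive $\mathsf R$.
\item[(h)] $\mathsf A=\CMon^{\scr Q_0}(\Omega)$ is the free presentable $\scr Q_0$-semiadditive $\scr Y$-category on one object $\1_{\mathsf A}$. Its value at $Y$ consists of the presheaves on $\scr Y_{/Y}$ with transfers along finite covers.
\end{itemize}
By the Yoneda lemma, for $s\colon S\to Y$, the value of $s_\sharp\1_{\mathsf A}$ at $Y'$ is the space of spans $Y'\leftarrow Y''\to S$ over $Y$ whose left leg is a finite cover.

\subsection{Deflations}

Let $\scr R$ be the $(2,1)$-category of finite groupoids and \emph{bisets}. A morphism from $Z$ to $Z'$ is a functor from $Z^\op\times Z'$ to finite sets, and composition is given by coends of sets. It is symmetric monoidal under the product of groupoids. Put $\mathsf R(Y)=\Fun(Y,\scr R)$. Its objects are the maps $Z\to Y$ in $\scr Q_1$, and $\Map(Z,Z')$ is the groupoid of finite covers of $Z\times_YZ'$.

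For $q\in\scr Q_1$, this formula shows that composition with $q$ is both left and right adjoint to $q^*$. A span $Z\leftarrow W\to Z'$ gives a biset by taking the fiberwise $\pi_0$ of $W\to Z\times_YZ'$. This defines an essentially surjective functor from spans in $\scr Q_1$ to $\mathsf R$ that preserves both adjunctions, and hence norms. By (g), $\mathsf R$ and $\mathsf R^\op$ are $\scr Q_1$-semiadditive.

Let $\mathsf M=\Fun^{\scr Q_1}(\mathsf R^\op,\Omega)$. It is the localization of the presheaves on $\mathsf R$ at the maps $q_\sharp[Z]\to[q_\sharp Z]$ for $q\in\scr Q_1$, where brackets denote representables. By the projection formula in $\mathsf R$, these maps are stable under base change and under tensoring with representables. Hence $\mathsf M$ is a commutative algebra in $\PrL(\scr Y)$, and
\begin{equation}\label{eqn:tensor}
\mathsf C\otimes\mathsf M\simeq\Fun^{\scr Q_1}(\mathsf R^\op,\mathsf C).
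\end{equation}
Explicitly, a functor $F\colon\mathsf R^\op\to\mathsf C$ belongs to the right-hand side if and only if, for all $q\colon Z\to Y$ in $\scr Q_1$, the map
\begin{equation}\label{eqn:segal}
F_Y(Z)\to q_*F_Z(Z)\simeq q_*q^*F_Y(Y)
\end{equation}
is an equivalence.

Let $\scr S\subset\PSh(\scr T)$ consist of the $X$ for which $X\to B$ is admissible. It has finite limits, all its morphisms are admissible, and it contains $\Stk_B$ and the image of $\scr Y$. For $X\in\scr S$, put
\[
\mathsf C_X(Y)=\SHg(X\times Y).
\]
By Lemma~\ref{lem:Y} this is a presentable $\scr Y$-category. It is $\scr Q_0$-semiadditive, since finite \'etale morphisms are $\SHg$-proper.

The product functor $\Corr(\scr S)\times\scr Y^\op\to\Corr(\scr S)$ is symmetric monoidal. By \cite[Theorem 2.4.3.18]{HA}, $X\mapsto\mathsf C_X$ is therefore a lax symmetric monoidal functor from $\Corr(\scr S)$ to $\scr Y$-categories. A multimorphism acts by a functor of the form $f_!(g_1^*F_1\otimes\dots\otimes g_n^*F_n)$. This is cocontinuous in each variable, because $y_\sharp$ satisfies base change and the projection formula and commutes with $f_!$. So we have a lax symmetric monoidal functor $\Corr(\scr S)\to\PrL(\scr Y)$. We compose it with $-\otimes\mathsf M$ and with evaluation at $*\in\scr Y$, which are also lax symmetric monoidal.

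\begin{definition}
The formalism of \emph{global motivic spectra with deflations} is
\[
\SHd\colon\Corr(\scr S)\to\PrL,\qquad X\mapsto(\mathsf C_X\otimes\mathsf M)(*).
\]
\end{definition}

The unit of $\mathsf M$ gives a morphism of formalisms $\phi\colon\SHg\to\SHd$. Under \eqref{eqn:tensor}, its right adjoint $\psi$ is evaluation at the object $*$ of $\mathsf R(*)$. By \eqref{eqn:segal}, $\psi$ is conservative.

\begin{proposition}\label{prop:ff}
For $T\in\scr T$, the functor $\phi\iota\colon\SH(T)\to\SHd(T)$ is fully faithful.
\end{proposition}

\begin{proof}
Let $E\in\SHg(T)$ lie in the image of $\iota$. We show that $E\to\psi\phi E$ is an equivalence, by writing down $\phi E$.

By (h), there is a cocontinuous functor $\lambda\colon\mathsf A\to\mathsf C_T$ with $\lambda(\1_{\mathsf A})=E$. As both sides are $\scr Q_0$-semiadditive, $\lambda$ commutes with $q_*$ for $q\in\scr Q_0$, and so does its right adjoint $\lambda^R$. By (g), the presheaf on $\mathsf R$ represented by $*$ lifts to an object $H$ of $\Fun^{\scr Q_0}(\mathsf R^\op,\mathsf A)$. For every $F$ in $\Fun^{\scr Q_0}(\mathsf R^\op,\mathsf C_T)$, (g) and the Yoneda lemma give
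\begin{equation}\label{eqn:free}
\Map(\lambda H,F)\simeq\Map(H,\lambda^RF)\simeq\Map(E,F(*)).
\end{equation}

The object $H_Y(Z)$ sends $Y'\to Y$ to the groupoid of finite covers of $Y'\times_YZ$, with transfers given by composition of covers. In particular $H_Y(Y)\simeq\1_{\mathsf A}$, so that $\lambda H(*)\simeq E$. In view of \eqref{eqn:free}, it remains to show that $\lambda H$ satisfies \eqref{eqn:segal}, for then $\phi E\simeq\lambda H$. The condition holds for finite covers, so we may assume that $q\colon Z\to Y$ is a gerbe.

Let $s\colon\bar Z\to Y$ classify the fiberwise connected covers of $Z$. The definition \eqref{eqn:theta} makes sense in $\mathsf A$, and gives the map
\[
s_\sharp\1_{\mathsf A}\to q_*\1_{\mathsf A}\simeq H_Y(Z)
\]
that classifies the universal cover. This map is an equivalence. Indeed, a finite cover of $Y'\times_YZ$ is the same thing as a finite cover $Y''\to Y'$, namely its fiberwise $\pi_0$, together with a fiberwise connected cover of $Y''\times_YZ$.

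Since $\lambda$ preserves $s_\sharp$ and degrees of finite covers, this equivalence identifies the map \eqref{eqn:segal} for $\lambda H$ with $\theta_E\colon s_\sharp s^*E\to q_*q^*E$ in $\SHg(T\times Y)$. By Lemma~\ref{lem:probes}, we can test $\theta_E$ by evaluating at the $\SHg$-smooth morphisms $V\to T\times Y$ with $V$ and $V\times_YZ$ in $\scr T$. There it is an equivalence by Proposition~\ref{prop:splitting}.
\end{proof}

\subsection{Proper morphisms}

\begin{lemma}\label{lem:gerbeproper}
A gerbe over a quasi-compact object of $\Stk_B$ is $\SHd$-proper.
\end{lemma}

\begin{proof}
Such a gerbe is a base change of a map $q\in\scr Q_1$, so it suffices to treat $q$. We have $\mathsf C_Y=\mathsf C_B(Y\times-)$, and pullback in the variable $Y$ is continuous. So \eqref{eqn:tensor} identifies the $\scr Y$-category $Y\mapsto\SHd(Y)$ with
\[
\Fun^{\scr Q_1}(\mathsf R^\op,\mathsf C_B)\simeq\Fun^{\scr Q_1}(\mathsf R^\op,\CMon^{\scr Q_1}(\mathsf C_B)),
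\]
where we have used (g). The right-hand side is a full subcategory, closed under $\scr Q_1$-limits, of a category of functors into a $\scr Q_1$-semiadditive category. So it is $\scr Q_1$-semiadditive. By Lemma~\ref{lem:Y} and (f), $q$ is $\SHd$-\'etale, and hence $\nu_q$ is the norm, which is an equivalence.
\end{proof}

\begin{lemma}\label{lem:defBC}
Let $\pi\colon X\to M$ be a coarse morphism in $\Stk_B$. In $\SHd$, the functor $\pi_*$ satisfies base change along finitely presented immersions.
\end{lemma}

\begin{proof}
For open immersions this is smooth base change. For closed immersions it suffices, by gluing, to show that $\pi_*$ preserves objects supported over a quasi-compact open substack. (Gluing holds in $\SHd$: apply $\phi$ to $j_\sharp\1\to\1\to i_*\1$ and use the projection formulas.)

Let $j\colon X^\circ\to X$ be any quasi-compact open immersion in $\Stk_B$. The functor $j_!\colon\mathsf C_{X^\circ}\to\mathsf C_X$ commutes with $q_*$ for finite covers $q$, and also for gerbes, by Corollary~\ref{cor:support}. Hence composition with $j_!$ preserves the condition \eqref{eqn:segal}, and so it computes $j_!$ on $\SHd$. In particular, $\psi$ commutes with $j_!$. By adjunction, it also commutes with $j^*\simeq j^!$ and with $\pi_*$. Being conservative, $\psi$ therefore preserves and detects supported objects. The claim now follows from Corollary~\ref{cor:support} for $\pi$.
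\end{proof}

\begin{theorem}\label{thm:def}
Let $B$ be a $\Q$-scheme. The formalism $\SHd$ on $\Stk_B$ extends $\SH$ and has properties \textnormal{(1)--(9)} of Theorem~\ref{thm:intro}. In particular, every proper morphism is $\SHd$-proper.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:global} and (f), smooth morphisms are $\SHd$-smooth, proper representable morphisms are $\SHd$-proper, and $\phi$ commutes with the corresponding $f_\sharp$ and $f_*$. Together with Proposition~\ref{prop:ff}, this shows that $\SHd$ extends $\SH$ by means of $\phi\iota$. Gluing was noted above. For an affine bundle $f$, the equivalence $f_\sharp\1\simeq\1$ is preserved by $\phi$, which gives (8). The remaining properties other than (1) follow as in Theorem~\ref{thm:global}.

To prove (1), we factor a proper morphism through its relative coarse space. This leaves us with a coarse morphism $\pi\colon X\to M$. Its diagonal is finite, so $\nu_\pi$ is defined. Restriction to the quasi-compact open substacks of $M$ is conservative on $\SHg(M)$, and hence on $\SHd(M)$. So we may assume that $M$ is quasi-compact.

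Take the stratification of Lemma~\ref{lem:coarse}(1). By (9) and Lemma~\ref{lem:defBC}, it suffices to show that $\nu$ is an equivalence for the restriction of $\pi$ to each stratum. So we may assume that there is a surjective closed immersion $i$ such that $\pi i$ is a gerbe. Then $\1_X\simeq i_*\1$ by gluing, and $\pi i$ is $\SHd$-proper by Lemma~\ref{lem:gerbeproper}. By (e), $\pi$ is $\SHd$-proper.
\end{proof}

Theorem~\ref{thm:intro} follows, with $\D=\SHd$ if $B$ is a $\Q$-scheme and $\D=\SHg$ otherwise.

\section{Two obstructions}

Both arguments use the following observation. Let $e$ be a Galois cover with group $G$, and let $t_g$ be the automorphism of $e_\sharp e^*$ induced by $g\in G$. Then the composite
\begin{equation}\label{eqn:norm}
e_\sharp e^*\to\id\to e_*e^*\simeq e_\sharp e^*
\end{equation}
is $\sum_gt_g$. Indeed, maps $e_\sharp e^*\to e_*e^*$ correspond to maps $e^*\to\prod_Ge^*$. The composite of the counit and the unit is the diagonal, while the translates of the norm are the inclusions of the factors.

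\begin{proposition}\label{prop:wild}
Suppose that $B$ is not a $\Q$-scheme. There is no formalism $\D$ on $\Stk_B$ that extends $\SH$, satisfies gluing and homotopy invariance, and in which all smooth morphisms are $\D$-smooth and all proper morphisms are $\D$-proper.
\end{proposition}

\begin{proof}
There is a prime $p$ and a nonempty finitely presented affine $B$-scheme $S$ on which $p=0$. Let $G=\Z/p$, and consider $S\xrightarrow{e}\B G\xrightarrow{q}S$. The morphism $q$ is \'etale and proper, so $q_\sharp\simeq q_*$.

Let $G$ act on $\A^1_S$ by translation. Then $[\A^1_S/G]\to\B G$ is an affine bundle, and $[\A^1_S/G]\simeq\A^1_S$ by the Artin--Schreier map. Two applications of homotopy invariance show that $q^*$ is fully faithful. Since $qe=\id$, it follows that $q_\sharp$ inverts $e_\sharp\1\to\1$ and that $q_*$ inverts $\1\to e_*\1$. Hence $q_\sharp$ inverts the endomorphism $\sum_gt_g$ of $e_\sharp\1$.

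Each $t_g$ commutes with the map $e_\sharp\1\to\1$, so $q_\sharp(t_g)$ is the identity of $q_\sharp e_\sharp\1=\1_S$. Thus $p$ is invertible on $\1_S$ in $\D(S)$, and hence in $\SH(S)$. This is false, because the endomorphism ring of $\1_S$ maps to $K_0(k)=\Z$ for any residue field $k$ of $S$.
\end{proof}

\begin{proposition}\label{prop:genuine}
Let $B=\Spec\C$ and $G=\Z/3$. Let $q\colon\B G\to B$ be the structure map, with diagonal $\delta$ and projections $\pi_1,\pi_2\colon\B G\times\B G\to\B G$. There are no additive functors
\[
q_!\colon\SH(\B G)\to\SH(B),\qquad\pi_{2!}\colon\SH(\B G\times\B G)\to\SH(\B G)
\]
such that $q^*q_!\simeq\pi_{2!}\pi_1^*$ and $\pi_{2!}\delta_!\simeq\id$.
\end{proposition}

\begin{proof}
The diagonal $\delta$ is a Galois cover with group $G$. Evaluate \eqref{eqn:norm} on $\pi_1^*F$ and apply $\pi_{2!}$. We find, for every $F\in\SH(\B G)$, an automorphism $t$ with $t^3=1$ such that $1+t+t^2$ factors through $q^*q_!F$.

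Take $F=\colim_n\s^{n\scr L}$ for a faithful character $\scr L$. We apply Betti realization to genuine $G$-spectra \cite[Appendix A]{HVO}, which commutes with inflation. It sends $F$ to $\widetilde EG$. Maps from a $G$-spectrum $X$ to $\widetilde EG$ are the same as maps from the geometric fixed points $\Phi^GX$ to the sphere $\mathbb S$. So the endomorphism ring of $\widetilde EG$ is $\Z$, and $t$ realizes to $1$. Hence multiplication by $3$ on $\widetilde EG$ factors through an inflated spectrum $A$. By the same description of maps, $A\to\widetilde EG$ lifts to $\mathbb S$.

We obtain a map $a\colon\mathbb S\to\widetilde EG\to A\to\mathbb S$ of degree $3$ on geometric fixed points. It factors through every $\s^{n\scr L}$. So the image of $a$ in the representation ring of $G$ is divisible by all powers of the Euler class $1-\scr L$. Evaluating characters at a generator of $G$, we find that $3$ is divisible by all powers of $1-\zeta$ in $\Z[\zeta]$, where $\zeta$ is a primitive cube root of unity. This is a contradiction.
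\end{proof}

\end{document}
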